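\documentclass{scrarticle}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{bbm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=teal,citecolor=teal]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
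\newcommand{\cC}{\mathcal{C}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\KI}{K_{\infty}}
\newcommand{\FI}{F_{\infty}}
\newcommand{\GI}{G_{\infty}}
\newcommand{\uM}{\underline{M}}

\numberwithin{equation}{section}

\title{Taelman units and $A$-motivic cohomology\\ via one-parameter subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}\textsc{Abstract}\end{center}
Let $E$ be an abelian and uniformizable Anderson $A$-module over the ring of integers of a global function field. Gazda has shown that the unit and class modules of $E$ are, after a twist by differentials, the kernel and the cokernel of the Betti realization map on $A$-motivic cohomology. We give a short proof of this theorem in the same generality. A point $e$ of $E$ is viewed as the function $a\mapsto ae$ on $A$, which we prolong to $\KI$ in two ways, once algebraically and once through a logarithm of $e$. The difference of the two prolongations is an analytic trivialization of the extension attached to $e$, and the theorem is read off from it.

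\tableofcontents

\section{Introduction}
A rational point of an abelian variety over $\mathbb{Q}$ gives rise in two ways to a cohomology class of $\Gal(\mathbb{C}|\mathbb{R})$ with values in the period lattice. One may compare a logarithm of the point with its complex conjugate. One may also turn the point into an extension of $1$-motives, by the Barsotti--Weil formula, and take the Betti realization. The two classes agree. The function field counterpart of this fact is the main theorem of Gazda's recent paper \cite{gazda26}, and our purpose is to give a simpler proof of it.

Let $C$ be a smooth, projective, geometrically irreducible curve over a field $\bF$ with $q$ elements, and let $A$ be the ring of functions on $C$ that are regular outside a closed point $\infty$. Write $K$ for its fraction field, $\KI$ for the completion of $K$ at $\infty$, and $\Omega:=\Omega^1_{A/\bF}$. Tensor products without a subscript are over $\bF$. An Anderson $A$-module $E$ over an $A$-algebra $R$ has a motive $M(E):=\Hom_{\bF}(E,\bG_a)$, which is a left $A\otimes R[\tau]$-module. The Barsotti--Weil formula takes the following form, which we reprove as Theorem~\ref{thm:BW}.

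\begin{Theorem*}[Gazda]
For every Anderson $A$-module $E$ over an $A$-algebra $R$, the $A$-modules $E(R)$ and $\Ext^1_{A\otimes R[\tau]}(M(E),A\otimes R)\otimes_A\Omega$ are naturally isomorphic.
\end{Theorem*}

Earlier cases are due to Anderson--Thakur \cite{AT} for Carlitz tensor powers, to Taelman \cite{taelman-motifs} for abelian $t$-modules over fields, to Mornev \cite{mornev} for Drinfeld modules, and to Gazda--Maurischat \cite{GM25} for abelian modules over perfect rings.

Now let $F/K$ be a finite extension, possibly inseparable, and let $\cO_F$ be the integral closure of $A$ in $F$. Fix a separable closure $\KI^s$ of $\KI$ with Galois group $\GI$, and put $\FI:=F\otimes_K\KI$ and $\FI^s:=F\otimes_K\KI^s$. Suppose that $E$ is defined over $\cO_F$ and is \emph{uniformizable}, so that there is an exact sequence of $\GI$-modules
\[
0\longrightarrow\Lambda_E\longrightarrow\Lie_E(\FI^s)\xrightarrow{\ \exp_E\ }E(\FI^s)\longrightarrow0.
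\]
Its connecting homomorphism restricts to
\[
t_{\exp}:E(\cO_F)\longrightarrow H^1(\GI,\Lambda_E),\qquad \exp_E(z)\longmapsto[\sigma\mapsto\sigma z-z].
\]
The kernel and cokernel of $t_{\exp}$ are Taelman's unit module $U(E/\cO_F)$ and class module $H(E/\cO_F)$ \cite{taelman-units}. Suppose also that $E$ is \emph{abelian}, that is, $M(E)$ is finite projective over $A\otimes\cO_F$ and so underlies an $A$-motive $\uM(E)$ over $\cO_F$. Put $\uM:=\uM(E)_F^{\vee}$. On the module of integral and regulated extensions \cite{gazda24}, the Betti realization induces a map \cite{gazda22}
\[
r_B:\Ext^{1,\reg}_{\cO_F}(\mathbbm{1},\uM)\longrightarrow H^1(\GI,\uM_B),
\]
which we write out in Subsection~\ref{subsec:cocycles}. The result to be proved is \cite[Theorem~1.2]{gazda26}.

\begin{Theorem}[Gazda]\label{thm:main}
For $E$ abelian and uniformizable over $\cO_F$, there are $A$-linear isomorphisms, natural in $E$, which make the following square commute:
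\[
\begin{tikzcd}[column sep=3.5em]
\Ext^{1,\reg}_{\cO_F}(\mathbbm{1},\uM)\otimes_A\Omega \arrow[r,"r_B\otimes\id"]\arrow[d,"\wr"] & H^1(\GI,\uM_B)\otimes_A\Omega\arrow[d,"\wr"]\\
E(\cO_F)\arrow[r,"t_{\exp}"] & H^1(\GI,\Lambda_E).
\end{tikzcd}
\]
\end{Theorem}

As $\Omega$ is flat over $A$, it follows that $U(E/\cO_F)\cong\ker(r_B)\otimes_A\Omega$ and $H(E/\cO_F)\cong\coker(r_B)\otimes_A\Omega$.

Our proof runs as follows. By residue duality, an element of $\Omega\otimes\cO_F$ is a locally constant $\bF$-linear function on $\KI$ that vanishes on $A$, and passing to the Tate algebra amounts to allowing continuous functions. Let $e=\exp_E(z)$ be a point of $E(\cO_F)$. For $m\in M(E)$, prolong $a\mapsto-m(ae)$ to a locally constant function $h(m):\KI\to\cO_F$, linearly in $m$. The failure of $h$ to commute with $\tau$ is the extension class attached to $e$. On the other hand, $m\mapsto[x\mapsto m(\exp_E(xz))]$ does commute with $\tau$. The sum
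\begin{equation}\label{eq:intro}
\xi(m)(x)=h(m)(x)+m(\exp_E(xz))
\end{equation}
vanishes for $x\in A$, so it trivializes the extension over the Tate algebra. Since $h$ is Galois invariant, the cocycle of $\xi$ is the cocycle of $z$.

The proof in \cite{gazda26} starts over a subring $\bF[u]\subset A$ and reaches $A$ through a dualizing module and a spectral sequence. It classifies Anderson generating functions, continues them meromorphically, and compares their residues at the characteristic graph and at $\infty$. This yields a generalization of a theorem of Sinha \cite{sinha}, which is then fed into three long exact sequences. None of these steps is needed here. The only results we quote are residue duality, the existence of the exponential, and the presentation of extension modules of $A$-motives given in \cite{gazda24}.

The function spaces we use have a long history. Continuous linear functions on $\KI/A$, $\KI$ and $A$, and the description of $\Lie_E$ by one-parameter subgroups, come from Anderson's proof of his uniformization criterion \cite[\S2]{anderson}; see also \cite[\S5.9]{goss} and \cite{maurischat}. The resulting isomorphism $\Lambda_E\cong\uM_B\otimes_A\Omega$ is his as well, and has been revisited in \cite{GM21,ferraro,HYY}. Obtaining the Barsotti--Weil map as a connecting homomorphism is the method of Taelman \cite{taelman-motifs}, who proves the required vanishing over a field, for $A=\bF[t]$, from the Dieudonn\'e--Manin classification. The closest work is Mornev's thesis \cite{mornev}. For Drinfeld modules and arbitrary $A$, he uses such function spaces to identify Taelman's complex of units with the cohomology of a shtuka, and he notes that his argument applies to Anderson modules. That argument goes through germ cohomology and the Hochschild cohomology of $A$. Our contribution is to replace the homological machinery of \cite{mornev} and \cite{gazda26} with a fixed point argument (Proposition~\ref{prop:retraction}) and formula~\eqref{eq:intro}.

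Section~\ref{sec:algebraic} sets up the function spaces and proves the Barsotti--Weil formula. Section~\ref{sec:analytic} contains the one analytic lemma we need, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. We do not revisit the applications to Carlitz tensor powers and to regulators given in \cite{gazda26}.

\section{Anderson modules and linear functions}\label{sec:algebraic}
\subsection{Motives and points}
Let $R$ be an $A$-algebra and $E$ an \emph{Anderson $A$-module} over $R$. Thus $E$ is a smooth affine $A$-module scheme whose underlying $\bF$-module scheme is $\bG_a^d$ locally on $\Spec R$, and the tangent map $\partial a$ of each $a\in A$ differs from the scalar $a$ by a nilpotent operator. We abbreviate $P:=M(E)$, with $(am)(e)=m(ae)$ and $(\tau m)(e)=m(e)^q$. The symbols $\Hom_\tau$ and $\Ext^1_\tau$ refer to left $A\otimes R[\tau]$-modules.

The module $P$ is cut out in $\cO(E)$ by finitely many $R$-linear maps, so $M(E_S)=S\otimes_RP$ for every flat $R$-algebra $S$. If $E_S\cong\bG_a^d$, this module is free over $S[\tau]$ on the $d$ coordinates. Evaluation gives
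\begin{equation}\label{eq:points}
E(S)=\Hom_{R[\tau]}(P,S),
\end{equation}
since this is clear for $\bG_a^d$ and both sides are Zariski sheaves.

We fix a nonconstant element $u\in A$. It enters only in proofs, through the fact that $u^{-n}\to0$ in $\KI$.

\subsection{Spaces of linear functions}
Let $V$ be one of the topological $A$-modules $\KI/A$, $\KI$ and $A$. We write $\cC(V,T)$ for the continuous $\bF$-linear maps from $V$ to a topological $\bF$-vector space $T$. If $T$ is an $A$-module, $\cC_A(V,T)$ denotes the $A$-linear ones.

Let $S$ be a flat $R$-algebra which is complete for an ultrametric algebra norm. The rings $R$ and $R[1/r]$ always carry the trivial norm, hence the discrete topology. The formulas
\[
((a\otimes r)g)(x):=r\,g(ax),\qquad(\tau g)(x):=g(x)^q
\]
make $\cC(V,S)$ an $A\otimes R[\tau]$-module. We give $E(S)$ the coarsest topology for which all $m\in P$ are continuous. When $E_S\cong\bG_a^d$, this is the product topology of $S^d$. For an $\bF$-vector space $I$ with basis $(b_i)$, let $I\hat\otimes S$ be the space of sums $\sum b_i\otimes s_i$ with $s_i\to0$. The \emph{Tate algebra} is $S\langle A\rangle:=A\hat\otimes S$, on which $\tau$ raises the $s_i$ to the $q$th power. It equals $A\otimes S$ if $S$ is discrete.

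\begin{Lemma}\label{lem:functions}
\begin{enumerate}[label=$(\roman*)$]
\item\label{item:residue} Sending $\omega\otimes s$ to the function $x\mapsto\res_\infty(x\omega)s$ defines an isomorphism of $A\otimes R[\tau]$-modules $\Omega\otimes_AS\langle A\rangle\cong\cC(\KI/A,S)$, natural in $S$.
\item\label{item:adjunction} The relation $h(m)(x)=m(\gamma(x))$ between $h$ and $\gamma$ defines identifications
\[
\Hom_{R[\tau]}(P,\cC(V,S))=\cC(V,E(S)),\qquad\Hom_\tau(P,\cC(V,S))=\cC_A(V,E(S)).
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
Here $\res_\infty$ includes the trace down to $\bF$. Residue duality \cite[Theorem~8]{poonen} states that the pairing $\res_\infty(x\omega)$ identifies $\KI/A$ with $\Hom_\bF(\Omega,\bF)$, endowed with the topology of pointwise convergence. A basis of $\Omega$ therefore identifies $\KI/A$ with $\bF^{\mathbb{N}}$. The continuous linear maps $\bF^{\mathbb{N}}\to S$ are the maps $(x_i)\mapsto\sum x_is_i$ with $s_i\to0$, whence $\cC(\KI/A,S)=\Omega\hat\otimes S$. This equals $\Omega\otimes_AS\langle A\rangle$ because $\Omega$ is a direct summand of a finite free $A$-module. The formula in \ref{item:residue} is $A\otimes R$-linear, and it commutes with $\tau$ because residues lie in $\bF$.

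For \ref{item:adjunction}, apply \eqref{eq:points} to $m\mapsto h(m)(x)$ for each $x\in V$. The continuity conditions match by the choice of topology on $E(S)$. Finally, $h(am)=ah(m)$ reads $m(a\gamma(x))=m(\gamma(ax))$, so $h$ is $A$-linear exactly when $\gamma$ is.
\end{proof}

From now on we make these identifications without comment. In particular we have a sequence
\begin{equation}\label{eq:sequence}
0\longrightarrow\Omega\otimes R\longrightarrow\cC(\KI,R)\longrightarrow\cC(A,R)\longrightarrow0
\end{equation}
of $A\otimes R[\tau]$-modules, and it is exact. Indeed, the open unit ball of $\KI$ meets $A$ trivially, so it lies in an $\bF$-linear complement of $A$, and a linear function on $A$ can be extended by zero on this complement. Moreover
\begin{equation}\label{eq:points-as-functions}
\Hom_\tau(P,\cC(A,R))=\cC_A(A,E(R))=E(R).
\end{equation}

\subsection{Points as extensions}
The next proposition is the algebraic half of the proof. Two of its ingredients also appear in \cite[\S\S2.3, 3.3]{gazda26}, namely splitting first over $R[\tau]$ and summing a geometric series in $u^{-1}$. The uniqueness of a fixed point is what takes us from $u$ to all of $A$.

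\begin{Proposition}\label{prop:retraction}
Let $W:=\cC(\KI,R)$. Every exact sequence $0\to W\to X\to P\to0$ of $A\otimes R[\tau]$-modules has exactly one retraction $X\to W$. In other words, $\Hom_\tau(P,W)=\Ext^1_\tau(P,W)=0$.
\end{Proposition}
\begin{proof}
Let $S=R[1/r]$ be such that $E_S\cong\bG_a^d$, and put $W_S:=\cC(\KI,S)$. We claim that the natural map $W\to W_S$ extends uniquely to a morphism $X\to W_S$. This suffices: over a finite cover of $\Spec R$ by such open sets, the extensions agree on overlaps by uniqueness, and they glue to the unique retraction.

Let $Y$ be the set of $R[\tau]$-linear maps $\rho:X\to W_S$ that extend $W\to W_S$. Since $P[1/r]$ is free over $S[\tau]$, the sequence splits over $S[\tau]$ once $r$ is inverted. Hence $Y$ is nonempty, and it is a torsor under
\[
H:=\Hom_{R[\tau]}(P,W_S)=\cC(\KI,E(S)).
\]
Each nonzero $a\in A$ acts invertibly on $W_S$. The formula $T_a\rho:=a^{-1}\circ\rho\circ a$ thus defines commuting operators on $Y$, and likewise on $H$. We must show that they have exactly one common fixed point in $Y$.

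For $\gamma\in H$ we have $(T_u^n\gamma)(x)=u^n\gamma(u^{-n}x)$. As $E(S)$ is discrete, $\gamma$ vanishes on a ball $D$ around $0$, and then $T_u^n\gamma$ vanishes on $u^nD$. These balls increase to $\KI$. So the sum $\sum_{n\geq0}T_u^n\gamma$ is finite at each point and vanishes on $D$, and it provides an inverse to $1-T_u$ on $H$. Given $\rho\in Y$, the element $\rho+\gamma$ is fixed by $T_u$ if and only if $(1-T_u)\gamma=T_u\rho-\rho$. Therefore $T_u$ has a unique fixed point $\rho_0$ in $Y$. Each $T_a\rho_0$ is again fixed by $T_u$, and so equals $\rho_0$.
\end{proof}

\begin{Theorem}[Barsotti--Weil formula]\label{thm:BW}
The connecting homomorphism of \eqref{eq:sequence} is an $A$-linear isomorphism
\[
E(R)\xrightarrow{\ \sim\ }\Ext^1_\tau(P,\Omega\otimes R)=\Ext^1_\tau(P,A\otimes R)\otimes_A\Omega.
\]
\end{Theorem}
\begin{proof}
Apply $\Hom_\tau(P,-)$ to \eqref{eq:sequence}, and use \eqref{eq:points-as-functions} and Proposition~\ref{prop:retraction}. The equality on the right holds because $\Omega$ is finite projective over the central subring $A$.
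\end{proof}

\section{One-parameter subgroups}\label{sec:analytic}
From here on $R=\cO_F$. Fix coordinates $E_F\cong\bG_a^d$ and let $B$ be a Banach $\FI$-algebra. The exponential is an $A$-linear map $\exp_E:\Lie_E(B)\to E(B)$, given by an everywhere convergent series $\id+\sum_{i\geq1}e_i\tau^i$ with $e_i\in\Mat_d(\FI)$; see \cite[\S2]{anderson} and \cite[\S8]{BH}. It is additive and satisfies $\|\exp_E(z)-z\|\leq\frac12\|z\|$ for small $z$, so it maps every small enough ball around $0$ isometrically onto itself.

We also use the standard fact that $\partial$ extends to a continuous ring homomorphism $\KI\to\Mat_d(\FI)$.\footnote{The map $\partial$ extends to $K$ because $\partial a$ is invertible for $a\neq0$. If $N\geq d$ is a power of $q$, then $\partial(c^N)=c^N$ for all $c\in K$. For a uniformizer $\pi\in K$ at $\infty$, the elements $1,\pi,\dots,\pi^{N-1}$ form a basis of $K$ over its subfield of $N$th powers, and likewise for $\KI$. The continuous extension is $\sum c_i^N\pi^i\mapsto\sum c_i^N(\partial\pi)^i$.} We write $xz$ for the resulting action of $x\in\KI$ on $z\in\Lie_E(B)$. The \emph{one-parameter subgroup} of $z$ is
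\[
\gamma_z:\KI\longrightarrow E(B),\qquad x\longmapsto\exp_E(xz).
\]
The following lemma goes back to Anderson \cite[\S2]{anderson}.

\begin{Lemma}\label{lem:one-parameter}
The map $z\mapsto\gamma_z$ is an $A$-linear isomorphism
\[
\Lie_E(B)\xrightarrow{\ \sim\ }\cC_A(\KI,E(B))=\Hom_\tau(P,\cC(\KI,B)).
\]
\end{Lemma}
\begin{proof}
Since $\exp_E$ is injective near $0$, a null sequence in its kernel is eventually zero. If $\gamma_z=0$, this applies to $(u^{-n}z)_n$ and gives $z=0$.

Let $\gamma\in\cC_A(\KI,E(B))$. As $\gamma(u^{-n})\to0$, we can write $\gamma(u^{-n})=\exp_E(z_n)$ for large $n$, with $z_n\to0$. The elements $uz_{n+1}-z_n$ form a null sequence in the kernel, so $z:=u^nz_n$ does not depend on $n$ for large $n$. Then $\gamma$ and $\gamma_z$ agree at $u^{-n}$ for all large $n$, hence on $A[1/u]$. This ring is dense in $\KI$: compactness of $\KI/A$ gives $\KI=A+D$ for some ball $D$, and so $\KI=u^{-n}A+u^{-n}D$ for all $n$. Thus $\gamma=\gamma_z$.
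\end{proof}

\begin{Remark}[Generating functions]
Let $A=\bF[t]$, and identify $\KI/A$ with the complement $t^{-1}\bF[\![t^{-1}]\!]$ of $A$. Under residue duality, the restriction of $\gamma_z$ to this complement becomes $-\sum_{n\geq0}\exp_E(t^{-n-1}z)\,t^n\,dt$, which is the Anderson generating function of $z$. The complement is not stable under $A$, so restricting to it loses $A$-linearity. We keep the whole of $\gamma_z$, which is why a general ring $A$ requires no extra work.
\end{Remark}

\section{Proof of the comparison theorem}\label{sec:proof}
Let $E$ be abelian and uniformizable over $R=\cO_F$. We first express the top row of Theorem~\ref{thm:main} in terms of $P$.

\subsection{Extensions as cocycles}\label{subsec:cocycles}
For an $A\otimes R[\tau]$-module $W$, consider the $A$-linear map
\[
\Delta=\Delta_W:\Hom_{A\otimes R}(P,W)\longrightarrow\Hom_{A\otimes R}(\tau^*P,W),\qquad(\Delta h)(\tau^*m):=h(\tau m)-\tau(h(m)).
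\]
Its kernel is $\Hom_\tau(P,W)$. Let $\fj$ be the invertible ideal $\ker(A\otimes R\to R)$, and let $P^\vee$ and $Q$ be the $A\otimes R$-linear duals of $P$ and $\tau^*P$. The module underlying $\uM$ is $M=P^\vee\otimes_RF$, and $\tau_M^{-1}$ is the transpose of $\tau^*P\to P$. Thus $\tau_M^{-1}$ maps $P^\vee$ into $Q$ and $P^\vee[\fj^{-1}]$ onto $Q[\fj^{-1}]$, and
\begin{equation}\label{eq:transpose}
\tau_M^{-1}\bigl(h-\tau_M(\tau^*h)\bigr)=\Delta h.
\end{equation}

For $y\in M[\fj^{-1}]$, let $\iota(y)$ be the class of the extension $M\oplus(A\otimes F)$ of $\mathbbm{1}$ by $\uM$ with Frobenius $\left(\begin{smallmatrix}\tau_M&y\\0&1\end{smallmatrix}\right)$. The following facts hold for any $A$-motive over $F$. They are proved in \cite{gazda24} and collected in \S1.2 of that paper.
\begin{enumerate}[label=(\alph*)]
\item\label{item:all} The map $\iota$ is an $A$-linear surjection onto $\Ext^1(\mathbbm{1},\uM)$ with kernel $(\id-\tau_M)(M)$. The \emph{regulated} classes form the image of $M+\tau_M(\tau^*M)$.
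\item\label{item:integral} Among the finitely generated $A\otimes R$-submodules $N\subset M$ that span $M$ over $F$ and satisfy $\tau_M(\tau^*N)\subset N[\fj^{-1}]$, there is a largest one $M_R$, and it is locally free. The map $\iota$ identifies $M_R[\fj^{-1}]/(\id-\tau_M)(M_R)$ with the module of \emph{integral} classes.
\end{enumerate}
The module $\Ext^{1,\reg}_{\cO_F}(\mathbbm{1},\uM)$ consists of the classes that are both regulated and integral. The next lemma, which is implicit in \cite{gazda26}, says what this means under good reduction.

\begin{Lemma}\label{lem:dictionary}
The map $f\mapsto\iota(\tau_Mf)$ induces an isomorphism $\coker\Delta_{A\otimes R}\cong\Ext^{1,\reg}_{\cO_F}(\mathbbm{1},\uM)$.
\end{Lemma}
\begin{proof}
We first check that $M_R=P^\vee$. The determinant of the inclusion $P^\vee\subset M_R$ vanishes along an effective divisor $Z$ of $\Spec A\otimes R$. This divisor is a sum of closed fibres over $\Spec R$, these fibres being integral, so $\tau^*Z=qZ$. The inclusion $\tau_M(\tau^*M_R)\subset M_R[\fj^{-1}]$ gives $qZ\leq Z$ away from $V(\fj)$, which contains no fibre. Hence $Z=0$.

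Next, $M\subset\tau_M(\tau^*M)$, so by \ref{item:all} the class $\iota(\tau_Mf)$ is regulated if and only if $f$ lies in $\tau^*M=Q\otimes_RF$. By \ref{item:integral} and \eqref{eq:transpose}, the regulated integral classes are therefore parametrized by
\[
\bigl(Q[\fj^{-1}]\cap(Q\otimes_RF)\bigr)\big/\Delta(P^\vee).
\]
The quotients $\fj^{-n-1}Q/\fj^{-n}Q$ are projective over $(A\otimes R)/\fj=R$. So $Q[\fj^{-1}]/Q$ has no $R$-torsion, and the intersection is $Q$.
\end{proof}

Put $B_L:=F\otimes_KL$, where $L\subset\KI^s$ runs over the finite Galois extensions of $\KI$, and let $\bT:=\bigcup_LB_L\langle A\rangle$. The element $u\otimes1-1\otimes u$ of $\fj$ is a unit in $\bT$, because $u\otimes u^{-1}$ is topologically nilpotent. As in \cite[\S4]{gazda26}, the Betti realization of an $A$-motive is its module of Frobenius invariants over $\bT$ (see also Remark~\ref{rem:Cinfty}). The invariants of $\iota(y)$ that lift $1$ are the pairs $(\xi,1)$ with $\xi-\tau_M(\tau^*\xi)=y$, and $r_B(\iota(y))$ is the Galois coboundary of such a lift \cite[\S4.1]{gazda22}.

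We rewrite this using \eqref{eq:transpose} and tensor with $\Omega$. Since $\Omega$ is finite projective, this commutes with kernels, cokernels and $H^1(\GI,-)$. We obtain
\begin{equation}\label{eq:source-target}
\Ext^{1,\reg}_{\cO_F}(\mathbbm{1},\uM)\otimes_A\Omega=\coker\Delta_{\Omega\otimes R},\qquad\uM_B\otimes_A\Omega=\Hom_\tau(P,\Omega\otimes_A\bT),
\end{equation}
and, for linear maps $f:\tau^*P\to\Omega\otimes R$ and $\xi:P\to\Omega\otimes_A\bT$,
\begin{equation}\label{eq:rB}
(r_B\otimes\id)[f]=[\sigma\mapsto\sigma\xi-\xi]\qquad\text{whenever }\Delta\xi=f.
\end{equation}
By Lemma~\ref{lem:functions}\ref{item:residue} we have $\Omega\otimes_A\bT=\bigcup_L\cC(\KI/A,B_L)$, with $\GI$ acting on the values of functions.

\subsection{The commutative square}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The right arrow.} Since $P$ is finitely generated, \eqref{eq:source-target} shows that $\uM_B\otimes_A\Omega$ is the union of the modules $\Hom_\tau(P,\cC(\KI/A,B_L))$. By Lemma~\ref{lem:one-parameter}, its elements are the $\gamma_z$, with $z\in\Lie_E(\FI^s)$, that vanish on $A$. This condition means $\exp_E(z)=0$. Moreover $\sigma\gamma_z=\gamma_{\sigma z}$ for all $z$ and all $\sigma\in\GI$, because $\exp_E$ and the action of $\KI$ are defined over $\FI$. We get a $\GI$-equivariant isomorphism
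\begin{equation}\label{eq:periods}
\uM_B\otimes_A\Omega\xrightarrow{\ \sim\ }\Lambda_E,\qquad\gamma_\lambda\longmapsto\lambda,
\end{equation}
and the right arrow is the map it induces on $H^1$.

\emph{The left arrow.} Let $W=\cC(\KI,R)$. Given a linear map $f:\tau^*P\to W$, let $\tau$ act on $W\oplus P$ by $\tau(w,m)=(\tau w-f(\tau^*m),\tau m)$. The retractions of this extension are the maps $(w,m)\mapsto w+h(m)$ with $\Delta h=f$. Proposition~\ref{prop:retraction} thus says that $\Delta_W$ is bijective. As $P$ and $\tau^*P$ are projective over $A\otimes R$, the snake lemma applies to the three maps $\Delta$ attached to \eqref{eq:sequence}. Its connecting map, with the sign changed, is an isomorphism
\[
\beta:E(R)=\ker\Delta_{\cC(A,R)}\xrightarrow{\ \sim\ }\coker\Delta_{\Omega\otimes R},\qquad e\longmapsto[\Delta h],
\]
where $h:P\to\cC(\KI,R)$ is any $A\otimes R$-linear map such that
\begin{equation}\label{eq:lift}
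h(m)(a)=-m(ae)\qquad\text{for all }m\in P,\ a\in A.
\end{equation}
The left arrow is $\beta^{-1}$. Both $\beta$ and \eqref{eq:periods} are $A$-linear, independent of all choices, and natural in $E$.

\emph{Commutativity.} Let $e\in E(R)$ and choose $h$ as in \eqref{eq:lift}. As $E$ is uniformizable, $e=\exp_E(z)$ for some $L$ and some $z\in\Lie_E(B_L)$. Consider
\[
\xi:=h+\gamma_z:P\longrightarrow\cC(\KI,B_L).
\]
For $a\in A$ we have $\xi(m)(a)=-m(ae)+m(\exp_E(az))=0$, so $\xi$ takes its values in $\cC(\KI/A,B_L)\subset\Omega\otimes_A\bT$. Since $\gamma_z$ commutes with $\tau$, we have $\Delta\xi=\Delta h$. By \eqref{eq:rB}, the class $(r_B\otimes\id)(\beta(e))$ is represented by $\sigma\mapsto\sigma\xi-\xi$. The functions $h(m)$ have values in $R$, so $h$ is fixed by $\GI$ and
\[
\sigma\xi-\xi=\gamma_{\sigma z}-\gamma_z=\gamma_{\sigma z-z}.
\]
Under \eqref{eq:periods} this becomes the cocycle $\sigma\mapsto\sigma z-z$, whose class is $t_{\exp}(e)$.
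\end{proof}

\begin{Remark}[Betti realization over $\mathbb{C}_\infty$]\label{rem:Cinfty}
In \cite{gazda22} the invariants are taken over $B\langle A\rangle$ instead of $\bT$, where $B=F\otimes_{K^\natural}\mathbb{C}_\infty$. Here $K^\natural$ is the purely inseparable closure of $K$ in $F$, and $\mathbb{C}_\infty$ is a completed algebraic closure of $\KI^s$. This gives the same $\uM_B$, and hence the same $r_B$. By Lemmas~\ref{lem:functions} and~\ref{lem:one-parameter}, it is enough to see that every $\lambda\in\Lie_E(B)$ with $\exp_E(\lambda)=0$ is defined over $\FI^s$. The kernel of $u^n$ on $E_F$ is finite \'etale, the ring $\FI^s$ is a finite product of separably closed fields, and $\Spec B\to\Spec\FI^s$ is bijective. So the torsion point $\exp_E(u^{-n}\lambda)$ is defined over some $B_L$, which is a closed subalgebra of $B$. For large $n$, the local inverse of $\exp_E$ then shows that $u^{-n}\lambda$ is defined over $B_L$, and so is $\lambda$.
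\end{Remark}

\end{document}
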